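\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short proof of the classification of traveling waves\\ for the quadratic Szeg\H{o} equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\refname}{Bibliography}
\maketitle

\begin{abstract}
We give an elementary and self-contained proof of Thirouin's classification of the $H^{1/2}$ traveling waves of
\[ i\partial_t u=2J\Pi(|u|^2)+\bar J u^2 \]
on the circle. Two applications of Hopf's lemma show that a moving profile solves a Riccati equation with constant coefficients. Integrating it yields both families of waves, in all degrees at once.
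\end{abstract}

\section{Introduction}

The subject of this note is the quadratic Szeg\H{o} equation
\begin{equation}\label{quad}
i\partial_t u=2J\Pi(|u|^2)+\bar J u^2,\qquad J=J(u):=\int_\T |u|^2u,
\end{equation}
introduced by Thirouin \cite{Th1} as a companion to the cubic Szeg\H{o} equation of G\'erard and Grellier \cite{GG}. Here $\T=\R/2\pi\mathbb{Z}$ carries the measure $dx/2\pi$, and $\Pi$ is the orthogonal projector from $L^2(\T)$ onto the space $L^2_+$ of functions without negative Fourier modes. We write $(f\vert g)=\int_\T f\bar g$, $H^s_+=H^s(\T)\cap L^2_+$ and $C^\infty_+=C^\infty(\T)\cap L^2_+$. Through $z=e^{ix}$, each element of $L^2_+$ is identified with its holomorphic extension to the unit disc $\mathbb{D}$.

A \emph{traveling wave} of pulsation $\omega\in\R$ and velocity $c\in\R$ is a solution of \eqref{quad} of the form
\begin{equation}\label{trav}
v(t,z)=e^{-i\omega t}v_0(ze^{-ict}).
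\end{equation}
As in \cite{Th2}, we set aside the \emph{steady} solutions, namely those which do not depend on $t$. We shall prove the main theorem of that paper.

\begin{thm}[Thirouin's classification]\label{main}
Let $v_0\in H^{1/2}_+$ and $\omega,c\in\R$. Formula \eqref{trav} defines a non-steady solution of \eqref{quad} exactly in the following cases. Either $v_0$ is a nonzero constant, $\omega=3|v_0|^4$ and $c$ is arbitrary; or, for some integer $N\geq1$ and some $\lambda,p\in\C$ with $\lambda\neq0$ and $0<|p|<1$, we have one of
\begin{enumerate}
\item[\textbf{(i)}] $\displaystyle v_0(z)=\frac{\lambda}{1-pz^N}$, with
\[ \omega=|\lambda|^4\frac{3-|p|^2}{(1-|p|^2)^3},\qquad c=\frac{|\lambda|^4}{N(1-|p|^2)^2}; \]
\item[\textbf{(ii)}] $\displaystyle v_0(z)=-\lambda\frac{1+|p|^2}{1-|p|^2}+\frac{\lambda}{1-pz^N}$, with
\[ \omega=|\lambda|^4|p|^4\frac{(1+5|p|^2)(3+5|p|^2)}{(1-|p|^2)^4},\qquad c=-|\lambda|^4|p|^4\frac{3+5|p|^2}{N(1-|p|^2)^3}. \]
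\end{enumerate}
\end{thm}

\begin{rem}
In \cite{Th2}, the exclusion of steady solutions is phrased as $(\omega,c)\neq(0,0)$. The two conditions differ only in a trivial way. If \eqref{trav} is steady, then $(\omega+ck)\widehat{v_0}(k)=0$ for all $k$, so for $(\omega,c)\neq(0,0)$ there is at most one nonzero mode. This leaves $v_0=0$, and the monomials $\lambda z^k$ with $k\geq1$ and $\omega=-kc$. These are indeed steady solutions, since $J(v_0)=0$.
\end{rem}

Thirouin's proof rests on the Lax pair of \eqref{quad}. Kronecker's theorem first shows that $v_0$ is rational. Its poles are then located by a joint spectral analysis of two Hankel operators and of a Toeplitz perturbation of $-i\partial_x$. The proof below uses no operator theory. We keep only the real part of the equation for the profile, as is done in \cite[Section 3.1]{Th2} when $c=0$. For $c\neq0$, this real part forces a Riccati equation (Proposition \ref{riccati}), and $N$ appears as the order of vanishing of $v_0-v_0(0)$ at the origin.

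The closest earlier work is that of Amick and Toland \cite{AT1,AT2} on the Benjamin--Ono equation. It is mentioned in \cite{Th2} as a related nonlocal problem, but the link is in fact exact: the real part in question is the equation of periodic Benjamin--Ono traveling waves (see Remark \ref{BO}). Amick and Toland classified these waves by studying a nonlinear Neumann problem in the half-plane. Wilkening \cite[Appendix B]{W} adapted their analysis to a prescribed period and simplified part of it, and G\'erard and Kappeler \cite[Appendix B]{GK} found another proof through Birkhoff coordinates.

We use none of these results, but the idea of reaching a complex Riccati equation by means of the maximum principle belongs to Amick and Toland. Our contribution is the reduction to their setting and a very short way of carrying out this idea. After subtracting a well-chosen constant from the profile, it is enough to compute one derivative at one point of the circle. No auxiliary boundary value problem has to be studied, and no estimate at infinity is needed.

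\medskip
Section \ref{prelim} contains two classical lemmas, with their proofs. Theorem \ref{main} is proved in Section \ref{proof}.

\section{Notations and preliminaries}\label{prelim}

We set $D:=-i\partial_x$, which acts on holomorphic functions as $z\partial_z$. Two facts can be read off Fourier series. First, an element of $L^2_+$ with constant real part is constant. Second, $2\re\Pi f=f+\int_\T f$ for every real $f\in L^2(\T)$. Let $u\in H^{1/2}_+\subset L^4(\T)$. Taking $f=|u|^2$ and using $|u|^2+\re(u^2)=2(\re u)^2$, we obtain
\begin{equation}\label{realpart}
\re\big(2\Pi(|u|^2)+u^2\big)=2(\re u)^2+\|u\|_{L^2}^2 .
\end{equation}

Our main tool is Hopf's lemma in the disc.

\begin{lemma}\label{hopf}
Let $f\in C^\infty_+$ be nonconstant, and let $x_0$ be a point where $\re f$ attains its minimum over $\T$. Then $\re Df=\partial_x\im f$ is strictly negative at $x_0$.
\end{lemma}

\begin{proof}
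Let $m$ be this minimum. Since $\re f$ is not constant, $\delta:=\int_\T(\re f-m)>0$. The Poisson kernel at radius $r<1$ is at least $\frac{1-r}{1+r}$, so
\[ \frac{\re f(re^{ix_0})-m}{1-r}\geq\frac{\delta}{1+r}. \]
On the unit circle, the radial derivative of $f$ equals $Df$. Letting $r\to1$ therefore gives $-\re Df\geq\delta/2$ at $x_0$.
\end{proof}

The second lemma is needed only when $c=0$. See \cite{B} for more general results of this kind.

\begin{lemma}\label{two}
If $h\in H^{1/2}(\T)$ takes at most two values, up to a null set, then $h$ is constant.
\end{lemma}

\begin{proof}
Suppose that the values of $h$ lie in $\{a,b\}$, with $d:=|b-a|>0$. For $t>0$, the function $h_t:=h(\cdot+t)-h$ satisfies $d|h_t|=|h_t|^2$. Hence, for every $n\in\mathbb{Z}$,
\[ d\,\frac{|e^{int}-1|}{t}\,|\hat h(n)|\leq\frac{d}{t}\|h_t\|_{L^1}=\frac1t\|h_t\|_{L^2}^2=\sum_{k\in\mathbb{Z}}\frac{|e^{ikt}-1|^2}{t}\,|\hat h(k)|^2 . \]
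As $|e^{ikt}-1|^2/t\leq\min(2|k|,k^2t)$, the sum tends to $0$ with $t$, by dominated convergence. Thus $n\hat h(n)=0$ for all $n$.
\end{proof}

\section{Proof of the classification theorem}\label{proof}

Put $J_0:=J(v_0)$. The function \eqref{trav} satisfies $i\partial_tv=\omega v+cDv$ and $J(v)=e^{-i\omega t}J_0$, so it solves \eqref{quad} if and only if
\begin{equation}\label{eq-v}
\omega v_0+cDv_0=2J_0\Pi(|v_0|^2)+\overline{J_0}\,v_0^2 .
\end{equation}
For a nonzero constant $v_0$, this reduces to $\omega=3|v_0|^4$, and the solution is not steady. This settles the constant case.

Let us now assume that $v_0\in H^{1/2}_+$ is a nonconstant solution of \eqref{eq-v} and that $v$ is not steady. Then $J_0\neq0$, since otherwise the right-hand side of \eqref{quad} would vanish.

\subsection{The case of zero velocity}

If $c=0$, then $u:=\overline{J_0}\,v_0$ solves $\omega u=2\Pi(|u|^2)+u^2$. By \eqref{realpart}, the function $h:=\re u\in H^{1/2}(\T)$ satisfies
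\[ 2h^2-\omega h+\|u\|_{L^2}^2=0\quad\text{almost everywhere.} \]
Lemma \ref{two} shows that $h$ is constant. So are $u$ and $v_0$, contrary to our assumption.

\subsection{The case of nonzero velocity}

We thus have $c\neq0$. With $u:=\overline{J_0}\,v_0/c$ and $\varpi:=\omega/c$, equation \eqref{eq-v} becomes
\begin{equation}\label{eq-u}
\varpi u+Du=2\Pi(|u|^2)+u^2 .
\end{equation}
Since $u\in L^4$, we get $Du\in L^2$, that is, $u\in H^1_+$. For $k\geq1$, the space $H^k(\T)$ is an algebra preserved by $\Pi$, so \eqref{eq-u} gives $u\in C^\infty_+$ by induction. In view of \eqref{realpart}, the real part of \eqref{eq-u} is
\begin{equation}\label{neumann}
\re Du=P(\re u)\quad\text{on }\T,
\end{equation}
where $P(X)=2X^2-\varpi X+\|u\|_{L^2}^2$.

\paragraph{The profile solves a Riccati equation.}
The next proposition is the heart of the proof.

\begin{prop}\label{riccati}
Let $P$ be any real quadratic polynomial with leading coefficient $2$, and let $u\in C^\infty_+$ be a nonconstant solution of \eqref{neumann}. Then there are $A,B\in\C$ such that
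\[ Du=u^2+Au+B\quad\text{in }\mathbb{D}. \]
\end{prop}

\begin{proof}
\underline{First step.}\hspace*{1ex} The choice of a point $x_0$.

Let $m:=\min_\T\re u$. By Lemma \ref{hopf} and \eqref{neumann}, $P(m)<0$. Hence $P(X)=2(X-a)(X-b)$ with real roots $a<m<b$. The function $\rho:=2(\re u-a)$ is then positive on $\T$, and dividing \eqref{neumann} by $\rho$ gives
\[ \re\Big(u-\frac{Du}{\rho}\Big)=b . \]
In other words, $u-Du/\rho$ maps $\T$ into a vertical line. Let $\zeta$ be the highest point of its image, attained at some $x_0\in\T$, and set $F:=u-\zeta$. Since $DF-\rho F=\rho\,\big(\zeta-(u-Du/\rho)\big)$, we have
\begin{equation}\label{contact}
DF=\rho F+i\varphi\quad\text{on }\T,\qquad\text{where }\varphi\geq0\text{ and }\varphi(x_0)=0 .
\end{equation}

\noindent\underline{Second step.}\hspace*{1ex} Hopf's lemma at $x_0$.

Let $s:=2(b-a)$ and
\[ G:=DF-F^2-sF\in C^\infty_+ . \]
As $\re\zeta=b$, we have $\rho=F+\bar F+s$, so \eqref{contact} means that
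\[ G=|F|^2+i\varphi\quad\text{on }\T . \]
At the point $x_0$, \eqref{contact} also gives $\partial_xF=i\rho F$, whence $\partial_x|F|^2=2\re(i\rho|F|^2)=0$ there. Thus the real part of $-iG=\varphi-i|F|^2$ is minimal at $x_0$, while its imaginary part has zero derivative at $x_0$. By Lemma \ref{hopf}, $G$ is constant, and $Du=(u-\zeta)^2+s(u-\zeta)+G$ is the desired equation.
\end{proof}

\paragraph{Integration of the Riccati equation.}
Let $y:=u-u(0)$, and let $N\geq1$ be its order of vanishing at $z=0$. Both $y$ and $Dy$ vanish at the origin, so the Riccati equation takes the form $Dy=y^2+\nu y$ for some $\nu\in\C$. Comparing the coefficients of $z^N$ gives $\nu=N$. Now $z^N/y$ is holomorphic and nonzero near the origin, where
\[ D\Big(\frac{z^N}{y}\Big)=z^N\,\frac{Ny-Dy}{y^2}=-z^N . \]
Therefore $z^N/y=(p^{-1}-z^N)/N$ for some $p\neq0$, that is, $y=N\sum_{k\geq1}p^kz^{kN}$. Since $y\in L^2_+$, we have $|p|<1$. We have shown that
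\begin{equation}\label{form}
u=NU,\qquad\text{where}\quad U:=\beta+g,\quad g(z):=\frac{1}{1-pz^N},\quad \beta\in\C,\quad 0<|p|<1 .
\end{equation}

\paragraph{Determination of $\beta$.}
Let $U$ be any function of this form, and set $\kappa:=(1-|p|^2)^{-1}$. On $\T$ we have $|g-1|^2=|p|^2|g|^2$, or equivalently $|g|^2=\kappa(g+\bar g-1)$. Since $\Pi\bar g=1$, it follows that $\Pi(|g|^2)=\kappa g$ and
\begin{equation}\label{PiU}
\Pi(|U|^2)=(\kappa+\bar\beta)g+\beta+|\beta|^2 .
\end{equation}
Together with $g^2=g+\frac1N Dg$, this yields
\begin{equation}\label{identity}
2\Pi(|U|^2)+U^2=\frac1N DU+\mu U-\beta(\beta+2\kappa-1),\qquad \mu:=1+2\kappa+4\re\beta .
\end{equation}
Equation \eqref{eq-u} for $u=NU$ thus reads $(\mu-\varpi/N)\,U=\beta(\beta+2\kappa-1)$. As $U$ is not constant, both sides vanish, so
\begin{equation}\label{beta}
\beta=0\qquad\text{or}\qquad\beta=1-2\kappa=-\frac{1+|p|^2}{1-|p|^2}.
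\end{equation}
Since $v_0$ is a nonzero multiple of $U$, it has the form given in (i) or (ii).

\paragraph{The converse statement, and the values of $\omega$ and $c$.}
Let $v_0=\lambda U$, where $\lambda\neq0$, $U$ is as in \eqref{form} and $\beta$ is as in \eqref{beta}. From \eqref{PiU}, $(g\vert g)=\kappa$ and $(g\vert1)=1$, we get
\[ J(U)=\big(U\,\big\vert\,\Pi(|U|^2)\big)=(\kappa+\beta)^2+\beta(1+\beta)^2\in\R . \]
Moreover $J_0=|\lambda|^2\lambda J(U)$, so by \eqref{identity} the right-hand side of \eqref{eq-v} equals
\[ |\lambda|^4J(U)\Big(\mu v_0+\frac1N Dv_0\Big). \]
The functions $v_0$ and $Dv_0$ are linearly independent, because $v_0$ has more than one nonzero Fourier mode. Hence \eqref{eq-v} holds if and only if
\[ \omega=|\lambda|^4\mu J(U)\qquad\text{and}\qquad c=\frac{|\lambda|^4}{N}J(U). \]
It remains to substitute the two values of $\beta$:
\begin{align*}
\beta&=0: & \mu&=\frac{3-|p|^2}{1-|p|^2}, & J(U)&=\frac{1}{(1-|p|^2)^2};\\
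\beta&=-\frac{1+|p|^2}{1-|p|^2}: & \mu&=-\frac{1+5|p|^2}{1-|p|^2}, & J(U)&=-\frac{|p|^4(3+5|p|^2)}{(1-|p|^2)^3}.
\end{align*}
This gives the formulae in (i) and (ii). In both cases $c\neq0$, so $\omega v_0+cDv_0\neq0$ and the solution is not steady. Theorem \ref{main} is proved. \qed

\begin{rem}\label{BO}
Let $w\in C^\infty(\T)$ be real, and write $w=2\re u$ with $u\in C^\infty_+$. Then $w(x-\varpi t)$ solves the Benjamin--Ono equation $\partial_tw=\partial_x(|D|w-w^2)$ if and only if $|D|w-w^2+\varpi w$ is constant. This is \eqref{neumann} with $P(X)=2X^2-\varpi X+\mathrm{const}$. Since \eqref{form} was deduced from \eqref{neumann} alone, we have also reproved the periodic case of the theorem of Amick and Toland \cite{AT1}: every nonconstant profile has the form
\[ w(x)=\mathrm{const}+N\,\frac{1-|p|^2}{|1-pe^{iNx}|^2}. \]
\end{rem}

\begin{thebibliography}{9}

\bibitem{AT1}
C.~J. Amick and J.~F. Toland.
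\newblock Uniqueness and related analytic properties for the Benjamin--Ono equation---a nonlinear Neumann problem in the plane.
\newblock {\em Acta Math.}, 167:107--126, 1991.

\bibitem{AT2}
C.~J. Amick and J.~F. Toland.
\newblock Uniqueness of Benjamin's solitary-wave solution of the Benjamin--Ono equation.
\newblock {\em IMA J. Appl. Math.}, 46:21--28, 1991.

\bibitem{B}
H.~Brezis.
\newblock How to recognize constant functions. Connections with Sobolev spaces.
\newblock {\em Russian Math. Surveys}, 57(4):693--708, 2002.

\bibitem{GG}
P.~G\'erard and S.~Grellier.
\newblock The cubic Szeg\H{o} equation.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 43(5):761--810, 2010.

\bibitem{GK}
P.~G\'erard and T.~Kappeler.
\newblock On the integrability of the Benjamin--Ono equation on the torus.
\newblock arXiv:1905.01849, 2019.

\bibitem{Th1}
J.~Thirouin.
\newblock Optimal bounds for the growth of Sobolev norms of solutions of a quadratic Szeg\H{o} equation.
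\newblock arXiv:1710.01512, 2017.

\bibitem{Th2}
J.~Thirouin.
\newblock Classification of traveling waves for a quadratic Szeg\H{o} equation.
\newblock arXiv:1802.02365, 2018.

\bibitem{W}
J.~Wilkening.
\newblock An infinite branching hierarchy of time-periodic solutions of the Benjamin--Ono equation.
\newblock arXiv:0811.4209, 2008.

\end{thebibliography}

\end{document}
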